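# Uniform error estimates for Langevin splitting schemes from the Hamiltonian to the overdamped regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the splitting schemes BAOAB, ABOBA, OBABO and OABAO for Langevin dynamics with a smooth periodic potential, step size $h$ and friction $\gamma$. We prove that their invariant distributions are within $Ch^2$ of the Gibbs distribution in total variation, uniformly for $\gamma\in[h^M,\infty]$, where $M$ is arbitrary. This covers the Hamiltonian regime $\gamma\ll h^2$, in which the known bounds give no information. For the positions sampled by BAOAB, the error is at most $C(h^2/(1+\gamma^2)+h^4)$ in the same range. The proofs combine discrete Poisson equations, a discrete hypocoercivity estimate that is uniform in the friction, and an analysis of the resonances of the Verlet map at large momenta.

## 1. Introduction

Molecular simulation relies on stochastic dynamics to compute averages with respect to a Gibbs distribution. The most common choice is the Langevin system
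$$
dq_t=p_t\,dt,\qquad dp_t=-\nabla V(q_t)\,dt-\gamma p_t\,dt+\sqrt{2\gamma}\,d\mathcal W_t \tag{1}
$$
on $\mathbb T^d\times\mathbb R^d$, where $\mathcal W$ is a Brownian motion. For every $\gamma>0$, its invariant distribution is $\mu\propto e^{-H}$, with $H(q,p)=V(q)+|p|^2/2$.

The system has two time scales when $\gamma$ is large or small. If $\gamma\to\infty$, the momentum is a fast Ornstein–Uhlenbeck process and the position follows the overdamped dynamics. If $\gamma\to0$, the Hamiltonian motion is fast and the energy relaxes in a time of order $1/\gamma$, see [10].

In practice, (1) is discretized by combining the Verlet scheme with the exact Ornstein–Uhlenbeck evolution. The resulting chain has an invariant distribution $\pi_{h,\gamma}\ne\mu$. For fixed $\gamma$, the bias is of order $h^2$, see [1, 3, 12]. This work asks whether that estimate is uniform in $\gamma$.

The Hamiltonian limit was left open by Leimkuhler, Matthews and Stoltz [12, Section 2.4], whose remainder terms are not controlled when $\gamma\to0$. An error of size $h^2$ per unit time, accumulated during the relaxation time, gives a bound of order $h^2/\gamma$. The entropy estimates of Camrud, Durmus, Monmarché and Stoltz [6] lose at least this factor $1/\gamma$. Such bounds say nothing when $\gamma\le h^2$, which is the situation of a weakly coupled thermostat used with a large step size.

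More is known for large friction. Leimkuhler and Matthews [11] found by a formal expansion that the position error of BAOAB is $O(h^2/\gamma+h^4)$. The rigorous bound of [12, Section 2.6] is $O(h^4+e^{-c\gamma h})$, and is useful only when $\gamma h$ is large. For strongly convex potentials, bias estimates that remain valid at high friction are given in [7, 13]. To our knowledge, no earlier result gives a second order bound that is uniform as $\gamma\to0$ for general potentials, or proves the superconvergence of BAOAB in the intermediate range $1\ll\gamma\lesssim1/h$.

The main result, Theorem 3.1, can be written as follows. For every $M$, all small $h$ and all $\gamma\in(0,\infty]$,
$$
\|\pi_{h,\gamma}-\mu\|_{TV}\le C_M\Bigl(h^2+\frac{h^M}{\gamma}\Bigr).
$$
For the position marginal of BAOAB, the term $h^2$ is replaced by $h^2/(1+\gamma^2)+h^4$. No convexity of $V$ and no ergodic property of the Hamiltonian flow is assumed.

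The strategy comes from the analysis of asymptotic preserving schemes by Bréhier [4], which builds on [5]. In [4], the fast component is advanced by a step that preserves its Gaussian invariant distribution for every step size. The error is then analyzed with the Poisson equation of that discrete step, and a uniform bound is obtained by combining two estimates with complementary ranges. Here the Ornstein–Uhlenbeck step has the same invariance property, and its discrete Poisson equation handles $\gamma\gtrsim1$. The complementary estimate, for $\gamma\lesssim1$, uses the modified Hamiltonian of the Verlet scheme [9].

Two further ingredients are needed. The first is an $L^2$ decay estimate with the correct rate in all regimes. We obtain it by adapting the functional of Dolbeault, Mouhot and Schmeiser [8] to discrete time; entropic forms of discrete hypocoercivity appear in [2, 6]. The second is a proof that $\pi_{h,\gamma}$ gives negligible mass to momenta of order $1/h$ and larger, where the modified Hamiltonian is not conserved. For this we use the geometry of resonances from Nekhoroshev theory [14, 15] to build barriers that the chain is very unlikely to cross outwards.

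The result gives no information when $\gamma$ is smaller than every power of $h$, and we do not track the dependence of the constants on $d$ and $V$.

Section 2 describes the setting. Section 3 states the main result and deduces it from four auxiliary propositions. Section 4 proves the decay estimate, Section 5 proves the error estimates, and Section 6 treats large momenta.

## 2. Setting

### 2.1. Assumptions and notation

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. The masses and the temperature are equal to $1$.

**Assumption 1.** The potential $V$ belongs to $C^\infty(\mathbb T^d)$.

**Assumption 2.** A number $M\ge1$ is fixed, and $\gamma\in[h^M,\infty]$.

The positive constants $c,C,h_0$ depend only on $d,V,M$, and we always take $h<h_0$. A quantity is *negligible* if it is $O(h^K)$ for every $K$, uniformly in $\gamma$. Set
$$
a=e^{-\gamma h},\qquad \theta=1-a,\qquad \sigma^2=1-a^2,\qquad \lambda=\frac{\theta h^2}{\theta^2+h^2}.
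$$
Then $\theta\le\sigma^2\le2\theta$ and $\theta\ge\frac12\min(\gamma h,1)\ge\frac12h^{M+1}$. Moreover, $\lambda\asymp\theta$ if $\theta<h$, and $\lambda\asymp h^2/\theta$ if $\theta\ge h$.

Write $\mu=\nu\otimes N(0,I)$, with $\nu\propto e^{-V}$. The norm and inner product of $L^2(\mu)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Densities are taken with respect to $\mu$ unless stated otherwise, and $\|f\mu\|_{TV}=\mu(|f|)\le\|f\|$. Let $\Pi$ be the Gaussian average over $p$, let $f^\perp=f-\Pi f$, and set
$$
\mathcal T=p\cdot\nabla_q-\nabla V\cdot\nabla_p,\qquad \mathcal N=-\Delta_p+p\cdot\nabla_p,\qquad \mathcal Q=e^{-\gamma h\mathcal N}.
$$
The operator $\mathcal T$ is antisymmetric. The self-adjoint Markov operator $\mathcal Q$ multiplies Hermite polynomials of degree $j$ in $p$ by $a^j$. We fix a smooth function $\chi:\mathbb R^d\to[0,1]$, equal to $1$ on $\{|p|\le2\}$ and supported in $\{|p|\le3\}$.

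### 2.2. Numerical schemes

The elementary steps are
$$
\mathsf A_s(q,p)=(q+sp,p),\qquad \mathsf B_s(q,p)=(q,p-s\nabla V(q)),\qquad \mathsf O(q,p)=(q,ap+\sigma\Gamma),
$$
where $\Gamma$ is a fresh standard Gaussian vector. Let $\Psi_h=\mathsf A_{h/2}\circ\mathsf B_{h/2}$ or $\Psi_h=\mathsf B_{h/2}\circ\mathsf A_{h/2}$. Then $\Phi=\Phi_h=\Psi_h\circ\Psi_{-h}^{-1}$ is the position or the velocity Verlet map.

For these two choices, BAOAB and ABOBA are given by
$$
X_{n+1}=\Psi_{-h}^{-1}\circ\mathsf O\circ\Psi_h(X_n).
$$
The schemes OABAO and OBABO are given by $X_{n+1}=\mathsf O^{1/2}\circ\Phi\circ\mathsf O^{1/2}(X_n)$, where $\mathsf O^{1/2}$ is the step $\mathsf O$ with $h$ replaced by $h/2$.

Setting $Z_n=\Psi_{-h}(X_n)$ in the first case and $Z_n=\mathsf O^{1/2}(X_n)$ in the second, all four schemes reduce to the chain
$$
Z_{n+1}=\mathsf O\circ\Phi(Z_n),\qquad Z_n=(q_n,p_n). \tag{2}
$$
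We write $\Phi(q,p)=(q+h\bar p,p')$. One has $|p'-p|\le h\|\nabla V\|_\infty$. For fixed $q$, the map $p\mapsto\bar p$ is a diffeomorphism of $\mathbb R^d$ within $O(h)$ of the identity in $C^1$.

**Lemma 2.1.** *Given $Z_0$, the variable $Z_2$ has a positive Lebesgue density bounded by $C(h\theta)^{-d}$. Moreover,*
$$
|p_n|\le a^n|p_0|+h\|\nabla V\|_\infty\sum_{k<n}a^k+|G_n|, \tag{3}
$$
*where $G_n$ is a centered Gaussian vector with covariance at most $I$. The chain (2) has a unique invariant distribution $\pi^Z$.*

*Proof.* The position $q_1$ is deterministic, and $p_1$ is Gaussian with covariance $\sigma^2I$. Hence $q_2=q_1+h\bar p(q_1,p_1)$ has a positive density on the torus, bounded by $C(h\sigma)^{-d}$. Given $Z_1$, the density of $p_2$ is positive and bounded by $C\sigma^{-d}$.

Iterating $p_{n+1}=ap_n+a(p_n'-p_n)+\sigma\Gamma_n$ gives (3). The chain is Feller and its laws are tight, so an invariant distribution exists. It is unique by positivity of the two-step density. ∎

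Each scheme therefore has a unique invariant distribution $\pi_{h,\gamma}$, which is the image of $\pi^Z$ by $\Psi_{-h}^{-1}$ or by $\mathsf O^{1/2}\circ\Phi$.

### 2.3. An auxiliary chain

Set
$$
R=h^{-1/10},\qquad D=\{|p|\le R\},\qquad\text{so that}\qquad \mu(D^c)^{1/2}\le Ce^{-R^2/8}.
$$
The maps $\Phi$ and $\Psi_s$ preserve volume. They act on densities by
$$
\mathcal Uf=e^{H-H\circ\Phi^{-1}}f\circ\Phi^{-1},\qquad \mathcal S_sf=e^{H-H\circ\Psi_s^{-1}}f\circ\Psi_s^{-1},
$$
and the chain (2) acts by $\mathcal Q\,\mathcal U$. We also use the chain that follows (2) in $D$ and is restarted from $\mu$ when it is outside $D$. It acts by
$$
\mathcal Pf=\mathcal Q\,\mathcal U(1_Df)+\mu(1_{D^c}f).
$$
The operator $\mathcal P$ is bounded on $L^2(\mu)$ and preserves positivity and mass.

### 2.4. Expansions

Consider polynomials in $p$ with coefficients in $C^\infty(\mathbb T^d)$, which may depend on $h$ and $\gamma$. We write $f\in\mathcal A$ if the degree and every $C^k$ norm of the coefficients are bounded uniformly in $h,\gamma$.

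For $f\in\mathcal A$ and $|s|\le 1$, each $s$-derivative of $\mathcal S_sf$ is bounded by $Ce^{C|p|}$. The same holds with $\Phi_s$ in place of $\Psi_s$. Taylor's formula thus gives, with remainders in $L^2(\mu)$,
$$
\mathcal S_{\pm h}f=\sum_{j=0}^5(\pm h)^jS_jf+O(h^6),\qquad \mathcal Pf=\mathcal Qf-h\mathcal Q\mathcal Tf+O(h^2). \tag{4}
$$
Here $S_0=I$, $S_1=-\mathcal T/2$, and each $S_j$ maps $\mathcal A$ to $\mathcal A$. The reflection $p\mapsto-p$ conjugates $\Psi_s$ and $\Psi_{-s}$. Hence $S_j$ preserves parity in $p$ for even $j$ and reverses it for odd $j$.

**Lemma 2.2.** *Let $\varphi=u_0(q)+\sum_{i=1}^dp_iu_i(q)$ and $|\varphi|_k=\sum_{i=0}^d\|u_i\|_{H^k(\mathbb T^d)}$. Then*
$$
\|1_D\,\varphi\circ\Phi-\varphi\|\le Ch|\varphi|_1,\qquad \|1_D\,\varphi\circ\Phi-\varphi-h\mathcal T\varphi\|\le Ch^2|\varphi|_2 .
$$

*Proof.* For $k\le2$ and $s\le h$, the derivative $\partial_s^k(\varphi\circ\Phi_s)$ is bounded by a polynomial in $|p|$ times the derivatives of the $u_i$ of order at most $k$, evaluated at the position of $\Phi_s$. The map $\Phi_s$ preserves volume and changes $p$ by $O(h)$. A change of variables gives $\|\partial_s^k(\varphi\circ\Phi_s)\|\le C|\varphi|_k$, and likewise $\|1_{D^c}\varphi\circ\Phi\|\le Ch^2|\varphi|_0$. Taylor's formula concludes the proof. ∎

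Finally, we recall the modified Hamiltonian [9, Chapter IX]. For each $\ell\ge2$ there is $\widetilde H=H+\sum_{j=2}^\ell h^jH_j$, where $H_j\in\mathcal A$ has degree at most $j$, such that
$$
|\widetilde H\circ\Phi-\widetilde H|\le Ch^{\ell+1}(1+|p|)^{\ell+3}\qquad\text{if }h|p|\le1.
$$
We fix $\ell$ so large that the right-hand side is at most $\theta h^3$ on $D$. We also use the local energy error bound $|H\circ\Phi-H|\le Ch^3(1+|p|)^3$. Define the weight
$$
w=1\quad\text{if }\theta\ge h,\qquad w=\exp\bigl(\chi(p/R)(\widetilde H-H)\bigr)\quad\text{if }\theta<h.
$$
Then
$$
|w^{\pm1}-1|+|\mathcal Nw^{\pm1}|\le Ch^2(1+|p|)^21_{\{|p|\le3R\}}. \tag{5}
$$
If $\theta\ge h$, one has $h^3R^3\le Ch^{1/2}\lambda$. If $\theta<h$, one has $\gamma h\le2\theta\le4\lambda$. In both cases, it follows that
$$
1_D\,\bigl|e^{H\circ\Phi-H}\,w\circ\Phi-w\bigr|+|\mathcal Qw-w|\le Ch^{1/2}\lambda. \tag{6}
$$

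## 3. Main results

### 3.1. Uniform error estimates

**Theorem 3.1.** *Let Assumptions 1 and 2 hold. There exist $h_0$ and $C$, depending only on $d,V,M$, such that the following holds for all $h<h_0$.*

*(i) For each of the four schemes, $\|\pi_{h,\gamma}-\mu\|_{TV}\le Ch^2$.*

*(ii) For BAOAB, the position marginal $\nu_{h,\gamma}$ of $\pi_{h,\gamma}$ satisfies*
$$
\|\nu_{h,\gamma}-\nu\|_{TV}\le C\Bigl(\frac{h^2}{1+\gamma^2}+h^4\Bigr).
$$

*(iii) For each of the four schemes, let $X_0=(q,p)$ with $|p|^2\le\log(1/h)$. Then $\|\mathrm{Law}(X_n)-\pi_{h,\gamma}\|_{TV}\le h^M$ for all $n\ge C\lambda^{-1}\log(1/h)$.*

When $\gamma h\le1$, one has $\lambda/h\asymp\min(\gamma,1/\gamma)$, which is the order of the relaxation rate of (1). The bound displayed in the introduction follows from (i), since it is trivial for $\gamma<h^M$.

### 3.2. Auxiliary estimates

**Proposition 3.2.** *If $f\in L^2(\mu)$ and $\mu(f)=0$, then $\|\mathcal P^nf\|\le Ce^{-c\lambda n}\|f\|$ for all $n\ge0$.*

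Consequently, $\mathcal R=(I-\mathcal P)^{-1}$ is defined on functions of mean zero, and $\mathcal P$ has a unique invariant probability density $f_\star\in L^2(\mu)$. One has
$$
\|\mathcal R\|\le C/\lambda,\qquad f_\star-f=\mathcal R(\mathcal Pf-f)\quad\text{whenever }\mu(f)=1. \tag{7}
$$

**Proposition 3.3.** *One has $\|f_\star-1\|\le Ch^2$. For BAOAB and $\theta\ge h$, there is $m\in\mathcal A$ with $\Pi m=1$ such that $\|f_\star-\mathcal S_{-h}m\|\le Ch^4/\theta^2$.*

The next two propositions compare $f_\star\mu$ with $\pi^Z$. Set
$$
R_0=\sqrt R,\qquad r_{\max}=h\|\nabla V\|_\infty/\theta+R_0/2 .
$$

**Proposition 3.4.** *Let $1\le s\le R_0$, and let $Z_0$ be deterministic with $|p_0|\le s$. For all $n\ge0$,*
$$
\|\mathrm{Law}(Z_{n+2})-f_\star\mu\|_{TV}\le Ce^{-s^2/4}+C(h\theta)^{-d}e^{5s^2}\bigl(e^{-c\lambda n}+ne^{-R^2/8}\bigr).
$$

**Proposition 3.5.** *If $|p_0|\le r_{\max}$, the chain (2) enters $\{|p|\le R_0\}$ before time $e^R/2$, except with a probability that is negligible uniformly in $Z_0$.*

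### 3.3. Proof of Theorem 3.1

Start the chain (2) from $\pi^Z$. Letting $n\to\infty$ in (3) shows that $\pi^Z(|p|>r_{\max})$ is negligible. By Proposition 3.5, the chain enters $\{|p|\le R_0\}$ before time $e^R/2$, except with negligible probability.

Apply the strong Markov property at the entrance time, and then Proposition 3.4 with $s=R_0$. For $e^R/3\le n\le e^R$, the bound in that proposition is negligible. The law at time $\lfloor e^R\rfloor$ is still $\pi^Z$, hence
$$
\|\pi^Z-f_\star\mu\|_{TV}\ \text{ is negligible.} \tag{8}
$$

Since $\mathcal T1=0$, the images of $\mu$ by $\Psi_{-h}$ and by $\Phi$ are within $Ch^2$ of $\mu$. The step $\mathsf O^{1/2}$ preserves $\mu$. Thus (i) follows from (8) and Proposition 3.3.

If $\gamma\le2$, then (ii) follows from (i). Otherwise $\theta\ge h$. Applying $\Psi_{-h}^{-1}$ to the second estimate of Proposition 3.3 and using (8) gives
$$
\|\pi_{h,\gamma}-m\mu\|_{TV}\le Ch^4/\theta^2\le C(h^2/\gamma^2+h^4).
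$$
The position marginal of $m\mu$ is $\nu$, which proves (ii).

For (iii), take $s^2=C_1\log(1/h)$ with $C_1$ large. Then $|p_0|\le s$, except with probability $O(h^{M+1})$. Apply Proposition 3.4 with $n=\lceil C_2\lambda^{-1}\log(1/h)\rceil$ and $C_2$ large. With (8), this gives $\|\mathrm{Law}(Z_{n+2})-\pi^Z\|_{TV}\le h^M$. This distance does not increase with time, nor when passing from $Z$ to $X$. ∎

## 4. Decay estimate for the auxiliary chain

This section proves Proposition 3.2. Let $\mu(f)=0$, and set
$$
g=\mathcal U(1_Df),\qquad f^+=\mathcal Pf,\qquad Y^2=\|f^\perp\|^2+\|g^\perp\|^2 .
$$
Then $\|g\|\le C\|f\|$, and $f^+-\mathcal Qg$ is a constant bounded by $Ce^{-R^2/8}\|f\|$.

### 4.1. Dissipation in the momentum variable

Write $\|f\|_w^2=\mu(f^2w)$. A change of variables and (6) give
$$
\|g\|_w^2=\mu\bigl(1_Df^2e^{H\circ\Phi-H}\,w\circ\Phi\bigr)\le\|f\|_w^2+Ch^{1/2}\lambda\|f\|^2 .
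$$
The function $\mathcal Q(g^2)-(\mathcal Qg)^2$ is nonnegative, and its integral is $\|g\|^2-\|\mathcal Qg\|^2\ge\theta\|g^\perp\|^2$. Since $w\ge1/2$, one obtains
$$
\|\mathcal Qg\|_w^2\le\mu(g^2\mathcal Qw)-\tfrac\theta2\|g^\perp\|^2\le\|g\|_w^2+Ch^{1/2}\lambda\|f\|^2-\tfrac\theta2\|g^\perp\|^2 .
$$
Moreover, $\|(f^+)^\perp\|\le\|g^\perp\|$. The functional $\mathcal E_0(f)=\|f\|_w^2+\frac\theta4\|f^\perp\|^2$ therefore satisfies
$$
\mathcal E_0(f^+)-\mathcal E_0(f)\le Ch^{1/2}\lambda\|f\|^2-\tfrac\theta4Y^2. \tag{9}
$$

### 4.2. High frequencies in the position variable

Let $\mathcal L=\nabla^*\nabla=-\Delta+\nabla V\cdot\nabla$ on $L^2(\nu)$. For $\kappa\in[h,1]$, to be chosen below, let $J$ be the spectral projection of $\mathcal L$ on $(0,\kappa^2/h^2]$. Constants are independent of $\kappa$ until it is fixed. We claim that
$$
\|(I-J)\Pi f\|\le C\kappa^{-1}\delta,\qquad\text{where }\delta=Y+h^3\|f\|. \tag{10}
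$$

On $\{|p|\le1\}$ one has $g\circ\Phi=(1+O(h^3))f$. Hence $(\Pi g)\circ\Phi-\Pi f$ has $L^2$ norm at most $C\delta$ on that set. The change of variables $y=\bar p$ gives
$$
\int_{\mathbb T^d}\int_{|y|\le1/2}|\Pi g(q+hy)-\Pi f(q)|^2\,dy\,dq\le C\delta^2 .
$$
Let $\zeta$ be a smooth probability density supported in $\{|y|\le1/2\}$, and set $v(q)=\int\Pi g(q+hy)\zeta(y)\,dy$. Then $\|v-\Pi f\|\le C\delta$. Since $\int\nabla\zeta=0$, one has
$$
\nabla v(q)=-\frac1h\int\bigl(\Pi g(q+hy)-\Pi f(q)\bigr)\nabla\zeta(y)\,dy,
$$
so that $\|\nabla v\|\le C\delta/h$. As $\Pi f$ has mean zero, the spectral theorem gives $\|(I-J)\Pi f\|\le\|\Pi f-v\|+(h/\kappa)\|\nabla v\|$. This proves (10).

### 4.3. Low frequencies in the position variable

For any $f\in L^2(\mu)$, define
$$
\mathcal C(f)=\langle f,\,p\cdot\nabla\mathcal L^{-1}J\Pi f\rangle .
$$
Then $|\mathcal C(f)|\le C\|f^\perp\|\|f\|$. Since $\mathcal Qp=ap$ and $J$ vanishes on constants, one has $\mathcal C(f^+)=a\,\mathcal C(g)$. Set
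$$
u=\mathcal L^{-1}J\Pi f,\qquad \varphi=p\cdot\nabla u,\qquad \psi=\mathcal L^{-1}J\nabla^*\Pi(pg).
$$
Elliptic regularity and the Poincaré inequality give
$$
\|u\|_{H^2}\le C\|f\|,\qquad \|u\|_{H^3}\le C\frac\kappa h\|f\|,\qquad \|\psi\|_{H^1}\le C\|g^\perp\| .
$$
By bilinearity and the definition of $g$,
$$
\mathcal C(g)-\mathcal C(f)=\langle g-f,\varphi+\psi\rangle=\langle f,1_D\varphi\circ\Phi-\varphi\rangle+\langle f,1_D\psi\circ\Phi-\psi\rangle .
$$
By Lemma 2.2, the first term is $h\langle f,\mathcal T\varphi\rangle+O(\kappa h\|f\|^2)$ and the second is $O(hY\|f\|)$. Furthermore, $\Pi\mathcal T\varphi=-\mathcal Lu=-J\Pi f$ and $\|\mathcal T\varphi\|\le C\|f\|$. Therefore
$$
\mathcal C(f^+)-\mathcal C(f)\le-h\|J\Pi f\|^2+C\kappa h\|f\|^2+C(h+\theta)Y\|f\| .
$$
By (10), $\|J\Pi f\|^2\ge\|f\|^2-C\kappa^{-2}\delta^2$. Fix $\kappa$ small and apply Young's inequality. For small $h$, this yields
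$$
\mathcal C(f^+)-\mathcal C(f)\le-\frac h2\|f\|^2+C\,\frac{h^2+\theta^2}{h}\,Y^2. \tag{11}
$$

### 4.4. Conclusion

Let $\mathcal E=\mathcal E_0+b(\lambda/h)\mathcal C$, with $b>0$ small. Since $\lambda\le h/2$, one has $\mathcal E(f)\asymp\|f\|^2$. Combining (9), (11) and the identity $\lambda(h^2+\theta^2)=\theta h^2$ gives
$$
\mathcal E(f^+)-\mathcal E(f)\le\Bigl(Ch^{1/2}-\frac b2\Bigr)\lambda\|f\|^2+\Bigl(Cb-\frac14\Bigr)\theta Y^2 .
$$
Choosing $b$ and then $h_0$, we obtain $\mathcal E(f^+)\le(1-c\lambda)\mathcal E(f)$. Since $\mu(f^+)=0$, this inequality can be iterated. ∎

## 5. Proofs of the error estimates

### 5.1. Proof of Proposition 3.3 when $\theta<h$

Take $f=w^{-1}/\mu(w^{-1})$. On $\{|p|\le2R\}$, the measure $f\mu$ is proportional to $e^{-\widetilde H}dq\,dp$. Hence $\mathcal U(1_Df)=(1+O(\theta h^3))f$ on $\Phi(D)$. The complement of $\Phi(D)$ has negligible measure, so $\|\mathcal U(1_Df)-f\|\le C\theta h^3$.

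By (5), one has $\|\mathcal Qf-f\|\le\gamma h\|\mathcal Nf\|\le C\theta h^2$. Thus $\|\mathcal Pf-f\|\le C\theta h^2$. Since $\lambda\ge\theta/2$, (7) gives $\|f_\star-f\|\le Ch^2$. Finally, $\|f-1\|\le Ch^2$ by (5). ∎

### 5.2. Proof of Proposition 3.3 when $\theta\ge h$

Set $\varepsilon=h/\theta\in[h,1]$, so that $\lambda\asymp h\varepsilon$. Let $\mathcal A_{\rm o}$ be the elements of $\mathcal A$ that are odd in $p$. Let $\mathcal A_{\rm e}$ be those that are even in $p$ and annihilated by $\Pi$.

For $j\ge1$ one has $\theta\le1-a^j\le j\theta$. Hence $\theta^{-1}(I-\mathcal Q)$ and $\theta(I-\mathcal Q)^{-1}$ preserve both classes. The discrete Poisson equation for $\mathcal Q$ improves (7) as follows.

**Lemma 5.1.** *One has $\|\mathcal Rr\|\le C/h$ for $r\in\mathcal A_{\rm o}$, and $\|\mathcal Rr\|\le C/\theta$ for $r\in\mathcal A_{\rm e}$.*

*Proof.* Let $\psi\in\theta^{-1}\mathcal A$ solve $(I-\mathcal Q)\psi=r$ with $\Pi\psi=0$. By (4),
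$$
(I-\mathcal P)\psi=r+h\mathcal Q\mathcal T\psi+O(h^2/\theta),
$$
and all terms have mean zero. Applying $\mathcal R$ and (7) gives
$$
\|\mathcal Rr\|\le C/\theta+h\|\mathcal R\mathcal Q\mathcal T\psi\| .
$$
By (7), the last term is at most $Ch/(\theta\lambda)\le C/h$, which proves the first claim. If $r$ is even, then $\mathcal Q\mathcal T\psi\in\theta^{-1}\mathcal A_{\rm o}$. The first claim then bounds the last term by $C/\theta$. ∎

Let $m\in\mathcal A$ satisfy $\Pi m=1$, and set $f=\mathcal S_{-h}m$. Then $\mathcal Uf=\mathcal S_hm$, and the cutoff in $\mathcal P$ has a negligible effect on $f$. By (4),
$$
\mathcal Pf-f=\sum_{j=1,3,5}h^j(I+\mathcal Q)S_jm-\sum_{j=0,2,4}h^j(I-\mathcal Q)S_jm+O(h^6). \tag{12}
$$
In the decompositions of (12) below, the remainder has mean zero because all the other terms do.

First take $m=1$. Since $S_11=0$, the right-hand side of (12) belongs to $\theta h^2\mathcal A_{\rm e}+h^3\mathcal A_{\rm o}+O(h^6)$. Lemma 5.1 and (7) give $\|f_\star-\mathcal S_{-h}1\|\le Ch^2$. Hence $\|f_\star-1\|\le Ch^2$.

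Now consider BAOAB. With $\tilde q=q-hp/2$, one has $\Psi_h^{-1}(q,p)=(\tilde q,\,p+\frac h2\nabla V(\tilde q))$. Expanding $\exp(H-H\circ\Psi_h^{-1})$ gives
$$
S_21=\tfrac18\bigl(\nabla^2V[p,p]-|\nabla V|^2\bigr),\qquad S_31=-\tfrac1{24}\nabla^3V[p,p,p]+\tfrac18\nabla^2V[\nabla V,p].
$$
Let $m_0=-\frac18(\nabla^2V[p,p]-\Delta V)$. Then $m_0+S_21$ depends only on $q$, and
$$
k_3:=S_31+S_1m_0=\tfrac1{48}\bigl(\nabla^3V[p,p,p]-3\,p\cdot\nabla\Delta V\bigr)
$$
is a combination of Hermite polynomials of degree exactly $3$. Define
$$
m_1=h\,\frac{1+a^3}{1-a^3}\,k_3\in\varepsilon\mathcal A_{\rm o},\qquad m=1+h^2m_0+h^2m_1 .
$$
Then $\Pi m=1$. These correctors are those found formally in [11], with $2/(3\gamma)$ replaced by $h(1+a^3)/(1-a^3)$.

We list the contributions to (12).

- The part $1+h^2m_0$ contributes $h^3(1+a^3)k_3$ and terms in $\theta h^4\mathcal A_{\rm e}+h^5\mathcal A_{\rm o}$. The term of order $h^2$ vanishes because $(I-\mathcal Q)(m_0+S_21)=0$.
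- For $j=0$, the part $h^2m_1$ contributes $-h^3(1+a^3)k_3$, which cancels the first term above.
- For $j=1$, it contributes a term in $h^3\varepsilon\mathcal A_{\rm e}$. Indeed, $\Pi\mathcal Tm_1=0$, since $\langle\mathcal Tm_1,u\rangle=-\langle m_1,p\cdot\nabla u\rangle=0$ for every smooth $u(q)$.
- For $j=2,4$, it contributes terms in $\theta h^4\varepsilon\mathcal A_{\rm o}=h^5\mathcal A_{\rm o}$. For $j=3,5$, it contributes $O(h^5\varepsilon)$.

Since $h^6\le h^5\varepsilon$, Lemma 5.1 and (7) yield
$$
\|f_\star-\mathcal S_{-h}m\|\le C\Bigl(h^4+\frac{h^3\varepsilon}\theta+\frac{h^5\varepsilon}\lambda\Bigr)\le C\frac{h^4}{\theta^2}. \qquad ∎
$$

### 5.3. Proof of Proposition 3.4

By (3), $\mathbb P(|p_2|>3s)\le Ce^{-s^2/4}$. Let $f$ be the density of the restriction of $\mathrm{Law}(Z_2)$ to $\{|p|\le3s\}$. Lemma 2.1 gives $\|f\|\le B:=C(h\theta)^{-d}e^{5s^2}$.

Since $\|f_\star\|\le C$, Proposition 3.2 gives
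$$
\|\mathcal P^nf-\mu(f)f_\star\|\le CBe^{-c\lambda n},\qquad \sup_k\|\mathcal P^kf\|\le CB .
$$
The operator $\mathcal Q\,\mathcal U$ is a contraction of $L^1(\mu)$. By a telescoping sum,
$$
\|(\mathcal Q\,\mathcal U)^nf-\mathcal P^nf\|_{L^1(\mu)}\le2\sum_{k<n}\mu(1_{D^c}\mathcal P^kf)\le CBne^{-R^2/8}.
$$
Adding these bounds proves the proposition. ∎

## 6. Return from large momenta

It remains to prove Proposition 3.5. We may assume that $r_{\max}>R_0$, and then
$$
\theta\le h,\qquad \theta r_{\max}\le Ch,\qquad r_{\max}\le Ch^{-M}.
$$

The difficulty is that $r_{\max}$ may be much larger than $1/h$. When $hk\cdot p$ is close to an integer, the scheme samples the $k$-th Fourier mode of $V$ at a slowly varying phase. The momentum can then be trapped in spite of the friction. We show that the chain leaves any thin spherical shell, and that it does so inwards.

Set
$$
W=R^{1/50},\qquad L=W^{10},\qquad N=W^{1/((d+3)4^d)},\qquad \rho_j=N^{(d+3)4^j}\quad(0\le j\le d).
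$$
Thus $\rho_d=W$ and $R_0=W^{25}$. Let $\Xi(q,p)=(q+h\bar p,\,ap')$, so that $Z_{n+1}=\Xi(Z_n)+(0,\sigma\Gamma_n)$. For $|p|\le10r_{\max}$, the map $\Xi$ changes $p$ by $O(h)$.

### 6.1. Geometry of the resonances

For $x\in\mathbb R^d$, define
$$
\mathcal K(x)=\{k\in\mathbb Z^d:\ |k|\le N,\ hk\cdot x\in\mathbb Z\}.
$$
The *rank* $j(x)$ is the dimension of the span of $\mathcal K(x)$, and we set $\rho_x=\rho_{j(x)}$. The point $x$ is *good* if
$$
\operatorname{dist}(hk\cdot x,\mathbb Z)\ge hN^2\rho_x^3\qquad\text{for all }k\in\mathbb Z^d\setminus\mathcal K(x)\text{ with }|k|\le N .
$$

**Lemma 6.1.** *Let $r\ge R_0$. There is $E\in[r^2,(r+1)^2-L]$ with the following property. For every $y\in\mathbb R^d$, there is a good point $x$ such that $|x-y|\le\rho_x-1$ and $|x|^2\notin(E,E+L)$.*

*Proof.* Given $x$, choose a basis $k_1,\dots,k_j\in\mathcal K(x)$ of the span of $\mathcal K(x)$. Its Gram matrix $\mathbf G$ has an integer determinant in $[1,N^{2d}]$. Let $x^\circ$ be the point of the affine space $S(x)=x+\mathcal K(x)^\perp$ closest to the origin.

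With the integer vector $n=(hk_i\cdot x)_i$, one has $h^2|x^\circ|^2=n\cdot\mathbf G^{-1}n$. This is a fraction with denominator at most $N^{2d}$. Distinct values of $|x^\circ|^2$ therefore differ by at least $h^{-2}N^{-4d}>5L^2$. For at least one $E\in\{r^2,r^2+3L^2\}$, none of these values lies in $[E-L^2,E+L]$. We fix this $E$ and use two moves, both within $S(x)$. Such moves cannot decrease the rank.

*First move.* If $|x|^2\in(E,E+L)$, then $|x^\circ|^2<E-L^2$, and so $|x-x^\circ|>L$. Moving $x$ by distance $1$ in the direction $x-x^\circ$ makes $|x|^2$ larger than $E+L$.

*Second move.* Suppose that $x$ is not good, and let $k$ violate the condition. If $k$ were in the span of $\mathcal K(x)$, then $hk\cdot x$ would be a noninteger fraction with denominator at most $N^{2d}$. This is impossible, because $hN^2W^3<N^{-2d}$. The projection of $k$ on $\mathcal K(x)^\perp$ is thus nonzero. Its squared length is a ratio of Gram determinants, and is at least $N^{-2d}$. Moving $x$ by at most $N^{d+2}\rho_x^3$ along this projection makes $hk\cdot x$ an integer, and increases the rank.

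Start from $x=y$ and alternate the two moves, skipping a move when it does not apply. The second move occurs at most $d$ times. Since $\rho_j+N^{d+2}\rho_j^3+1\le\rho_{j+1}$, the inequality $|x-y|\le\rho_x-1$ holds at the end of each stage devoted to the first move. ∎

### 6.2. Local energies

Near a good point $x$, there is an almost conserved energy in the frame moving with velocity $x$. The large part $-\theta x$ of the friction is included in its construction.

**Lemma 6.2.** *Let $x$ be good, with $|x|\le10r_{\max}$. There is a smooth function $U_x$ on $\mathbb T^d\times\mathbb R^d$ with $|U_x|+|\nabla_pU_x|+|\nabla_p^2U_x|\le C$, such that $H_x=\frac12|p-x|^2+U_x$ satisfies*
$$
\Bigl|H_x\circ\Xi-H_x-\frac\theta2\bigl(|x|^2-|\bar p|^2\bigr)\Bigr|\le C\theta W^2\qquad\text{whenever }|p-x|\le2\rho_x .
$$

*Proof.* Write $\rho=\rho_x$, $v=p-x$ and $G=-\theta x/h$, so that $|G|\le C$. Lift $q$ to $\mathbb R^d$. Let $\widetilde V$ be the Fourier series of $V$ truncated to $|k|\le\sqrt N$. The difference $V-\widetilde V$ is negligible in every $C^k$ norm.

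Consider the map $(q,p)\mapsto(q+h\bar p,\,p'-\theta x)$, with $V$ replaced by $\widetilde V$. In the variables $(q,v)$, it has the form $\tau\circ F_h$, where $\tau$ is the translation $q\mapsto q+hx$. Here $F_s$ is a composition of the flows, over times $s$ or $s/2$, of the Hamiltonians $|v|^2/2$, $-G\cdot q$ and fixed translates of $\widetilde V$. We keep $\tau$ and $G$ fixed and expand in $s$.

*Formal normal form.* Let $\mathfrak P$ be the space of real finite sums $\sum c_{k,\alpha}e^{2\pi ik\cdot q}v^\alpha$. Poisson brackets of elements of $\mathfrak P+\mathbb R\,G\cdot q$ belong to $\mathfrak P$. Write $D_Kf=\{f,K\}$, and let a star denote composition with a map. The Baker–Campbell–Hausdorff formula gives $F_s^*=e^{D_K}$, where $K=\sum_{j\ge1}s^jK_j$ is a formal series. The term $K_1$ is $|v|^2/2-G\cdot q$ plus an average of translates of $\widetilde V$. Each $K_j$ is a linear combination of brackets of length $j$ of the Hamiltonians above.

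For $\Theta=\sum_{j\ge1}s^j\Theta_j$ with $\Theta_j\in\mathfrak P$, set $\eta=\tau^*\Theta-\Theta$. Then
$$
e^{D_\Theta}e^{D_K}\tau^*e^{-D_\Theta}=e^{D_\Theta}e^{D_K}e^{-D_{\Theta+\eta}}\tau^*=e^{D_{K'}}\tau^* .
$$
Here $K'$ is $K-\eta$ plus brackets of length at least two in $\Theta,K,\eta$. Each of these brackets contains $K$ or $\eta$.

It follows that $K'_j=B_j-\eta_j$, where $B_j$ involves $\Theta_i$ only for $i<j$. Recursively, let $\eta_j$ be the part of $B_j$ with modes $hk\cdot x\notin\mathbb Z$, and let $\Theta_j=(\tau^*-I)^{-1}\eta_j$. Then $\tau^*K'=K'-shG\cdot x$. Since $e^{D_{K'}}K'=K'$, the series
$$
\mathcal I=s^{-1}e^{-D_\Theta}K'=\tfrac12|v|^2-G\cdot q+\sum_{j\ge0}s^jU_j,\qquad U_j\in\mathfrak P,
$$
satisfies the formal identity
$$
\mathcal I\circ\tau\circ F_s=\mathcal I-hG\cdot x. \tag{13}
$$

*Bounds on the coefficients.* Fix $\ell$ with $W^2N^{-\ell-1}\le h^{M+2}$. It depends only on $d$ and $M$. Up to order $\ell+1$, all functions above have bounded degree and modes $|k|\le(\ell+1)\sqrt N\le N$. Use the norm $|f|_\rho=\sum|c_{k,\alpha}|\rho^{|\alpha|}$, with $|G\cdot q|_\rho=|G|$. For these functions,
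$$
|\{f,g\}|_\rho\le CN\rho^{-1}|f|_\rho|g|_\rho .
$$
Since $x$ is good, the norm of $(\tau^*-I)^{-1}$ on the modes concerned is at most $(hN^2\rho^3)^{-1}$. Let $\Lambda=(hN\rho^2)^{-1}\ge N\rho$. By induction on $j$,
$$
|K_j|_\rho+|\eta_j|_\rho+|K_j'|_\rho\le C\rho^2\Lambda^{j-1},\qquad |\Theta_j|_\rho\le C\rho N^{-1}\Lambda^j .
$$
Indeed, a bracket with $\Theta_i$, $K_i$ or $\eta_i$ multiplies the norm by at most $C\Lambda^i$, and each bracket in $B_j$ contains a factor $K_i$ or $\eta_i$.

Consequently, $h^j|U_j|_\rho\le C\rho^2(N\rho^2)^{-j}\le CN^{-j}$ for $1\le j\le\ell$. The term $U_0$ is part of the Fourier series of an average of translates of $\widetilde V$, so $|U_0|_\rho\le C$. Define
$$
U_x=\chi\bigl(v/(2\rho)\bigr)\sum_{j=0}^\ell h^jU_j .
$$
This function has the stated bounds, and $|\nabla_qU_x|\le CN$.

*Remainder.* Let $|v|\le2\rho$, $s\le h$ and $1\le i\le\ell+1$. For the coefficients $f$ of $\mathcal I$ up to order $\ell$, the chain rule gives
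$$
|\partial_s^i(f\circ\tau\circ F_s)|\le C(N\rho)^i|f|_\rho .
$$
Truncate $\mathcal I$ at order $\ell$, and apply Taylor's formula of order $\ell-j$ to its $j$-th term. Since $hN\rho\le1/N$, the identity (13) holds at $s=h$ with error at most $C\rho^2N^{-\ell-1}\le C\theta$. Replacing $\widetilde V$ by $V$ adds a negligible error. As $\mathcal I=H_x-G\cdot q$ after truncation, we obtain
$$
H_x(q+h\bar p,\,p'-\theta x)-H_x(q,p)=-\theta\,x\cdot(\bar p-x)+O(\theta).
$$
Finally, $ap'$ differs from $p'-\theta x$ by $O(\theta W)$, and $|\nabla_pH_x|\le CW$ in this region. The identity $-2x\cdot(\bar p-x)=|x|^2-|\bar p|^2+|\bar p-x|^2$ completes the proof. ∎

### 6.3. Barriers

**Lemma 6.3.** *Let $R_0\le r\le2r_{\max}$ and $|p_0|\le r-3W$. For all $n$,*
$$
\mathbb P\Bigl(\max_{k\le n}|p_k|\ge r+3W\Bigr)\le(1+2n)e^{-W^7/2}.
$$

*Proof.* For each $y\in d^{-1/2}\mathbb Z^d$ with $|y|\le2r$, choose a point $x$ given by Lemma 6.1. We call these points *centers*. Their number is at most $h^{-C}$. A center is *inner* if $|x|^2\le E$ and *outer* if $|x|^2\ge E+L$. Define
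$$
\omega_x=\exp(\rho_x^2-H_x),\qquad \psi=\frac{\sum_{x\text{ outer}}\omega_x}{\sum_x\omega_x}.
$$

Let $|p|\le r+6W$. Some center satisfies $|p-x|\le\rho_x$, and its weight is at least $1$. A center is *near* if $|p-x|\le2\rho_x$. If $|p-x|\ge2\rho_x-1$, then $\omega_x\le Ce^{-|p-x|^2/6}$ and $|p-x|\ge\rho_0$. The centers that are not near thus give a negligible contribution to the sums and to their first two $p$-derivatives. Their contribution at the point $\Xi(q,p)$ is also negligible. Consequently,
$$
|\nabla_p\psi|\le CW,\qquad |\nabla_p^2\psi|\le CW^2. \tag{14}
$$

If $|p|\le r-3W$, no outer center is near, and $\psi\le1/4$. If $|p|\ge r+3W$, no inner center is near, and $\psi>3/4$. We interpolate smoothly between $\psi$ and $1$ on $r+4W\le|p|\le r+5W$, and set $\psi=1$ beyond. Then (14) holds everywhere.

Now let $|p|\le r+3W$. By Lemma 6.2, the map $\Xi$ multiplies the weight of each near center by
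$$
\exp\Bigl(-\frac\theta2\bigl(|x|^2-|\bar p|^2\bigr)+O(\theta W^2)\Bigr).
$$
This factor lies in $[1/2,2]$, since $\theta rW\le ChW$. The term $|\bar p|^2$ is the same for all centers. Hence the factor of a near outer center is at most $e^{-\theta L/4}$ times that of a near inner center. Since $\theta L\le1$, and negligible errors are smaller than $\theta$, it follows that
$$
\psi\circ\Xi\le\psi-c\theta L\,\psi(1-\psi)+\theta .
$$

Set $\beta=W^7$. We use the Gaussian inequality $\mathbb Ee^{F(\Gamma)}\le\exp(\mathbb EF(\Gamma)+\frac12\mathrm{Lip}(F)^2)$, and bound the mean by Taylor's formula and (14). On the event $\{\psi(Z_k)\le3/4\}$, writing $\psi_k=\psi(Z_k)$, this gives
$$
\mathbb E\bigl[e^{\beta\psi_{k+1}}\mid Z_k\bigr]\le e^{\beta\psi_k}\exp\Bigl(\theta\beta\bigl(-cW^{10}\psi_k(1-\psi_k)+CW^9\bigr)\Bigr).
$$
The last factor is at most $1$ if $1/4\le\psi_k\le3/4$. It is at most $2$ if $\psi_k<1/4$, because $\theta\le h$.

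Let $T$ be the first time at which $\psi_k>3/4$. Then $\mathbb Ee^{\beta\psi_{n\wedge T}}\le(1+2n)e^{\beta/4}$. Markov's inequality gives $\mathbb P(T\le n)\le(1+2n)e^{-\beta/2}$, which proves the lemma. ∎

### 6.4. Exit from a shell

For $R_0\le s\le r_{\max}$, set $\Sigma_i=\{p:\ \bigl||p|-s\bigr|\le iW\}$.

**Lemma 6.4.** *Let $n_0=\lceil W^{5/2}/\theta\rceil$. From any point with $p_0\in\Sigma_7$, the momentum leaves $\Sigma_7$ within $n_0$ steps with probability at least $e^{-W^5}$.*

*Proof.* We compare (2) with a chain whose deterministic part preserves volume. On $\Sigma_8$, define
$$
\mathsf F(p)=\bigl(|p|^d-(1-a^d)s^d\bigr)^{1/d}\,\frac p{|p|}.
$$
This map is injective and preserves volume. It equals $ap$ when $|p|=s$, and its radial derivative is $1+O(\theta)$. Hence $|\mathsf F(p)-ap|\le C\theta W$.

The comparison chain is obtained from (2) by replacing $ap'$ by $\mathsf F(p')$. Both chains are stopped on leaving $\Sigma_7$. Let $\mathbb Q$ and $\mathbb P$ be the laws of the comparison chain and of (2) up to time $n_0$. Their Gaussian transitions have the same covariance, so
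$$
\mathrm{KL}(\mathbb Q\,|\,\mathbb P)\le Cn_0\,\theta^2W^2/\sigma^2\le CW^{9/2}.
$$

Let $g_\sigma$ be the density of $\sigma\Gamma$. We claim that the operator $f\mapsto1_{\Sigma_8}\,g_\sigma*(1_{\Sigma_8}f)$ has norm at most $1-c\theta/W^2$ on $L^2(dp)$. Take $u(p)=\zeta((|p|-s)/(8W))$, where $\zeta\ge0$ is smooth, supported in $(-2,2)$, and equal to $\cos$ on $[-1,1]$. On $\Sigma_8$,
$$
g_\sigma*u=u+\frac{\sigma^2}2\Bigl(-\frac u{64W^2}+O\Bigl(\frac1{sW}\Bigr)\Bigr)+O\Bigl(\frac{\sigma^4}{W^4}\Bigr)\le\Bigl(1-\frac{c\theta}{W^2}\Bigr)u .
$$
The claim follows from Schur's test.

The deterministic step of the comparison chain maps $\mathbb T^d\times\Sigma_7$ injectively into $\mathbb T^d\times\Sigma_8$ and preserves volume. Each step thus multiplies the $L^2(dq\,dp)$ norm of the surviving density by at most $1-c\theta/W^2$. After two steps, this density is bounded by $C(h\theta)^{-d}$, by the proof of Lemma 2.1. The volume of $\Sigma_7$ is at most $h^{-C}$. The probability of surviving $n_0$ steps is therefore at most $h^{-C}e^{-cW^{1/2}}\le1/2$.

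Apply the entropy inequality $\mathbb Q(A)\log(1/\mathbb P(A))\le\mathrm{KL}(\mathbb Q\,|\,\mathbb P)+\log2$ to the exit event $A$. It gives $\mathbb P(A)\ge e^{-CW^{9/2}}\ge e^{-W^5}$. ∎

### 6.5. Proof of Proposition 3.5

Suppose that $s=|p_0|\in(R_0,r_{\max}]$, and let $n_1=\lfloor e^{W^6}\rfloor$. By Lemma 6.4 and the Markov property, the probability of remaining in $\Sigma_7$ during $n_1$ steps is at most
$$
(1-e^{-W^5})^{\lfloor n_1/n_0\rfloor}.
$$
By Lemma 6.3 with $r=s+3W$, the probability that $|p_k|$ reaches $s+6W$ during these steps is at most $3e^{W^6-W^7/2}$. Both bounds are negligible. Thus, except with negligible probability, $|p_k|<s-7W$ for some $k\le n_1$.

Repeat the argument from that time, as long as $|p_k|>R_0$. At most $r_{\max}\le Ch^{-M}$ repetitions are needed, so the total probability of failure is negligible. The total time is at most $r_{\max}e^{W^6}\le e^R/2$. This proves Proposition 3.5 and completes the proof of Theorem 3.1. ∎
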